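\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title{Cohomology tables of extensions of supernatural bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to positive multiples, the cohomology tables of all extensions of one supernatural bundle on $\bP^2$ by another. We do the same on $\bP^n$ whenever the two root sequences are comparable. This solves a problem of Erman and Sam in these cases. For interlacing root sequences, every table allowed by the Boij--S\"oderberg cone and the long exact sequence occurs. For incomparable root sequences this can fail, and on $\bP^2$ the correct conditions are $3\times 3$ determinantal inequalities in the ranks of the connecting maps. For an arbitrary pair of root sequences on $\bP^n$, we show that either every extension splits, or all connecting maps can have maximal rank at once.
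\end{abstract}

\maketitle

\section{Introduction}

Let $z=(z_1>\cdots>z_n)$ be a \emph{root sequence}, that is, a strictly decreasing sequence of integers. We order root sequences termwise. Put
\[
P_z(t)=\prod_{j=1}^n(t-z_j),\qquad \nu_z(t)=\#\{j: z_j>t\},
\]
and let $\sigma_z$ be the table, with rows $0\le i\le n$ and columns $t\in\mathbb Z$, that has the entry $|P_z(t)|$ in position $(\nu_z(t),t)$ and zeros elsewhere. The \emph{cohomology table} of a vector bundle $E$ on $\bP^n$ is $\gamma(E)=(h^i(E(t)))_{i,t}$, and $E$ is \emph{supernatural of type $z$} if $\gamma(E)$ is a positive multiple of $\sigma_z$. Let $\cC$ be the cone of nonnegative rational combinations of the $\sigma_z$. Eisenbud and Schreyer \cite{ES09} proved that, up to multiples, the elements of $\cC$ are exactly the tables of vector bundles.

For $\alpha,\beta\in\cC$, let $\cP(\alpha,\beta)$ be the set of tables $\gamma$ for which there are an integer $N\geq1$ and an exact sequence of vector bundles
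\[
0\to A\to E\to B\to 0,\qquad \gamma(A)=N\alpha,\quad \gamma(E)=N\gamma,\quad \gamma(B)=N\beta .
\]
Write $\kappa_{i,t}$ for the table with a $1$ in positions $(i-1,t)$ and $(i,t)$ and zeros elsewhere. If the connecting map $H^{i-1}(B(t))\to H^i(A(t))$ has rank $Nr_i(t)$, then
\begin{equation}\label{eq:cancel}
\gamma=\alpha+\beta-\sum_{i,t}r_i(t)\,\kappa_{i,t},\qquad 0\le r_i(t)\le\min(\beta_{i-1,t},\alpha_{i,t}).
\end{equation}
The sum is finite, and $\gamma$ determines the numbers $r_i(t)$. We call any table of the form \eqref{eq:cancel}, with rational $r_i(t)$, a \emph{cancellation} of $\alpha+\beta$.

Erman and Sam \cite[Problem 4.3]{ErS17} asked for the polytope of possible tables of $E$, first when $A$ and $B$ are supernatural and then in general. We read the problem up to multiples, with $A$ and $B$ specified by their tables, so that it asks for $\cP(\alpha,\beta)$. On $\bP^1$, Lin and Lysek \cite{LL25} have characterized the triples of bundles that fit in a short exact sequence. In higher dimension, Anghel and Chindea \cite{AC26} recently found necessary conditions. They show that the polygon of Boij--S\"oderberg slopes of $E$ lies below that of $A\oplus B$, give further inequalities on $\bP^2$, and exclude certain cancellations between sums of supernatural tables on $\bP^3$. To our knowledge, no matching existence results were available for $n\ge2$. Here we compute $\cP(a\sigma_f,b\sigma_g)$ for all $f,g$ when $n=2$, and for all comparable $f,g$ when $n$ is arbitrary.

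Our constructions and our obstructions have a common source. We write down maps that are isomorphisms on cohomology in a single twist, and deduce that a general map between suitable direct sums has maximal rank in many twists simultaneously. The ground field $k$ is infinite, of any characteristic, and $a,b$ denote positive rational numbers.

\subsection{Maximal cancellation}
Suppose that $\alpha=a\sigma_f$ and $\beta=b\sigma_g$. Comparing supports in \eqref{eq:cancel}, we see that
\begin{equation}\label{eq:range}
r_i(t)=0\quad\text{unless}\quad g_i<t<f_i .
\end{equation}

\begin{definition}
A pair $(f,g)$ of root sequences is \emph{admissible} if $f_{i+1}\le g_i$ for $1\le i<n$. It is \emph{interlacing} if in addition $g\le f$, so that
\[
f_1\ge g_1\ge f_2\ge g_2\ge\cdots\ge f_n\ge g_n .
\]
\end{definition}

\begin{theorem}\label{thm:maximal}
\leavevmode
\begin{enumerate}
\item If $(f,g)$ is not admissible, then $\Ext^1(B,A)=0$ for all supernatural bundles $A$ of type $f$ and $B$ of type $g$.
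\item Let $\alpha=\sum a_f\sigma_f$ and $\beta=\sum b_g\sigma_g$ be finite sums with positive rational coefficients, and assume that every pair $(f,g)$ that occurs is admissible. Then $\cP(\alpha,\beta)$ contains the cancellation with $r_i(t)=\min(\beta_{i-1,t},\alpha_{i,t})$ for all $i$ and $t$.
\end{enumerate}
\end{theorem}

Part (1) is a direct consequence of a vanishing theorem of Eisenbud and Schreyer \cite{ES13}. Together, the two parts identify the entrywise smallest element of $\cP(a\sigma_f,b\sigma_g)$ for every $f$ and $g$. This set is closed under rational convex combinations, so they also give the exact range of each entry.

\subsection{Comparable root sequences}
Let $f$ and $g$ be comparable. If $f\le g$, or if $(f,g)$ is not admissible, then $\cP(a\sigma_f,b\sigma_g)$ is the single point $a\sigma_f+b\sigma_g$, by \eqref{eq:range} and Theorem \ref{thm:maximal}. Every other comparable pair is interlacing.

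\begin{theorem}\label{thm:interlacing}
Let $(f,g)$ be interlacing. For a table $\gamma$, the following are equivalent:
\begin{enumerate}
\item $\gamma\in\cP(a\sigma_f,b\sigma_g)$;
\item $\gamma$ lies in $\cC$ and is a cancellation of $a\sigma_f+b\sigma_g$;
\item there are rational numbers $c_h\ge0$, indexed by the root sequences $g\le h\le f$, with
\[
\gamma=\sum_h c_h\sigma_h\qquad\text{and}\qquad\sum_h c_hP_h=aP_f+bP_g .
\]
\end{enumerate}
\end{theorem}

\begin{example}
Take $n=2$, $f=(3,-1)$, $g=(1,-3)$ and $a=b=1$. The only possible cancellations are $r=r_1(2)$ and $r'=r_2(-2)$. Condition (3) describes the quadrilateral $r\le3$, $r'\le3$, $r\le15r'$, $r'\le15r$, whose vertices are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
$(r,r')$ & $\gamma$\\ \hline
$(0,0)$ & $\sigma_{(3,-1)}+\sigma_{(1,-3)}$\\
$(3,\frac15)$ & $\frac25\sigma_{(1,-3)}+\frac25\sigma_{(2,-3)}+\frac65\sigma_{(2,-1)}$\\
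$(\frac15,3)$ & $\frac65\sigma_{(1,-2)}+\frac25\sigma_{(3,-2)}+\frac25\sigma_{(3,-1)}$\\
$(3,3)$ & $\frac12\sigma_{(1,-2)}+\sigma_{(2,-2)}+\frac12\sigma_{(2,-1)}$
\end{tabular}
\end{center}
\end{example}

\subsection{The projective plane}
Now let $n=2$, and let $f$ and $g$ be incomparable. Then they are nested: either $f_1>g_1>g_2>f_2$ or $g_1>f_1>f_2>g_2$. In both cases $(f,g)$ is admissible, and there is a unique index $i$ with $g_i<f_i$.

\begin{definition}\label{def:tau}
Put $u(t)=|P_g(t)|$ and $v(t)=|P_f(t)|$. For an integer $s$ with $g_i<s<f_i$, let
\[
\rho_s(t)=\min\left(\frac{u(t)}{u(s)},\frac{v(t)}{v(s)}\right),\qquad
\tau_s=\frac{\sigma_f}{v(s)}+\frac{\sigma_g}{u(s)}-\sum_{g_i<t<f_i}\rho_s(t)\,\kappa_{i,t}.
\]
For a function $r$ on $\{g_i,\dots,f_i\}$ and an integer $g_i<t<f_i$, let
\[
\Delta_t(r)=\det\begin{pmatrix}
r(t-1)&r(t)&r(t+1)\\
u(t-1)&u(t)&u(t+1)\\
v(t-1)&v(t)&v(t+1)
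\end{pmatrix}.
\]
\end{definition}

\begin{theorem}\label{thm:plane}
Let $f,g$ be incomparable root sequences on $\bP^2$. For a table $\gamma$, the following are equivalent:
\begin{enumerate}
\item $\gamma\in\cP(a\sigma_f,b\sigma_g)$;
\item $\gamma$ is a cancellation of $a\sigma_f+b\sigma_g$, and $\Delta_t(r_i)\ge0$ for $g_i<t<f_i$;
\item there are rational numbers $a',b',c_s\ge0$ with
\[
\gamma=a'\sigma_f+b'\sigma_g+\sum_{g_i<s<f_i}c_s\tau_s,\qquad
a'+\sum_s\frac{c_s}{v(s)}=a,\qquad b'+\sum_s\frac{c_s}{u(s)}=b .
\]
\end{enumerate}
\end{theorem}

Proposition \ref{prop:tau} writes $\tau_s$ explicitly as a sum of supernatural tables. The three theorems therefore solve the first part of the Erman--Sam problem on $\bP^2$. The determinants $\Delta_t$ and the functions $\rho_s$ have the same shape as those in S\"oderberg's description of the $h$-vectors of level modules \cite{Sod06}, where $u$ and $v$ are the Hilbert functions of the polynomial ring and of its shifted dual. He deduces his inequalities from the decomposition of Betti tables. We deduce ours from a three-term complex adapted to the given bundles.

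\begin{example}
Take $f=(3,-2)$ and $g=(0,-1)$. The determinantal inequalities read $2r_1(1)\le3r_1(2)\le9r_1(1)$. On the other hand,
\[
\sigma_{(3,-2)}+6\sigma_{(0,-1)}-4\kappa_{1,2}=4\sigma_{(0,-2)}+3\sigma_{(2,-1)} .
\]
This cancellation lies in $\cC$, but it has $r_1(1)=0$ and $r_1(2)=4$. So it is not in $\cP(\sigma_f,6\sigma_g)$, and the equivalence of (1) and (2) in Theorem \ref{thm:interlacing} does not extend to incomparable pairs.
\end{example}

We do not determine the polytope for incomparable admissible pairs when $n\ge3$. For those pairs, and for bundles that are not supernatural, our only result is Theorem \ref{thm:maximal}(2).

\section{Maps of Maximal Rank}

In this section we produce maps that have maximal rank on prescribed cohomology groups, and we prove Theorem \ref{thm:maximal}.

\subsection{Background}
We use three results from the literature. The first part of the following theorem is the sheafified form of the existence of pure resolutions, first proved in characteristic zero in \cite{EFW11}.

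\begin{theorem}[{\cite[Theorems 0.1 and 0.5]{ES09}}]\label{thm:ES}
\leavevmode
\begin{enumerate}
\item For all integers $s_0<\cdots<s_{n+1}$ there is an exact complex
\[
0\to\cO(s_0)^{m_0}\to\cO(s_1)^{m_1}\to\cdots\to\cO(s_{n+1})^{m_{n+1}}\to0
\]
on $\bP^n$ with every $m_j>0$.
\item The table of every vector bundle on $\bP^n$ lies in $\cC$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 3.3]{ES13}}]\label{thm:banks}
Let $F,G$ be vector bundles on $\bP^n$, and let $p,q\ge0$. Suppose that $H^j(F(x-j))=0$ for all $j>p$ and $H^j(G(y-j))=0$ for all $j>q$. Then $H^j(F\otimes G(w-j))=0$ for all $j>p+q$ and all $w\ge x+y$.
\end{theorem}

Let $L_x=\cO_{\bP^1}(-x-1)$. This line bundle has table $\sigma_{(x)}$; in particular $L_x(x)$ has no cohomology. The next statement is the case of the criterion in \cite{LL25} in which each of the three bundles is a sum of copies of one line bundle. Up to multiples, it is also the case $n=1$ of Theorem \ref{thm:ES}(1).

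\begin{proposition}\label{prop:line}
For integers $x>y>w$ there is an exact sequence
\[
0\to L_x^{\oplus(y-w)}\to L_y^{\oplus(x-w)}\to L_w^{\oplus(x-y)}\to0 .
\]
\end{proposition}

From now on, an exponent on a bundle denotes a direct sum. Let $Z=(\bP^1)^n$, and let $\pi\colon Z\to\bP^n$ be given by multiplying $n$ binary linear forms. This map is finite, flat and invariant under permutations of the factors, and $\pi^*\cO(1)=\cO(1,\dots,1)$. All twists on $Z$ are by powers of this line bundle. Thus $\pi_*$ is exact, takes vector bundles to vector bundles, and preserves the cohomology of every twist. For $z\in\mathbb Z^n$, put
\[
L_z=L_{z_1}\boxtimes\cdots\boxtimes L_{z_n},\qquad F_z=\pi_*L_z .
\]
The bundle $F_z$ does not depend on the order of the entries of $z$. If $z$ is a root sequence, then $\gamma(F_z)=\sigma_z$ by the K\"unneth formula. This construction comes from \cite{ES09}, and maps between such pushforwards were studied in \cite{BEKS12}.

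Taking direct sums, we see that $\alpha+\beta\in\cP(\alpha,\beta)$, and that
\begin{equation}\label{eq:additive}
\cP(\alpha,\beta)+\cP(\alpha',\beta')\subseteq\cP(\alpha+\alpha',\beta+\beta'),\qquad \cP(c\alpha,c\beta)=c\,\cP(\alpha,\beta)
\end{equation}
for rational $c\geq0$. We may therefore clear denominators freely.

\subsection{Maximal rank via matching}
Consider an additive $k$-linear category with finite dimensional Hom spaces. By a \emph{functor} we mean a $k$-linear functor from it to finite dimensional vector spaces.

\begin{definition}
A functor $H$ \emph{matches} $X$ with $Y$ if there are $p,q\ge1$ and a morphism $\varphi\colon X^p\to Y^q$ such that $H(\varphi)$ is an isomorphism.
\end{definition}

\begin{lemma}\label{lem:maxrank}
Let $X=\bigoplus_jX_j$ and $Y=\bigoplus_lY_l$ be finite direct sums. Let $\mathcal H$ be a finite set of functors, and suppose that each $H\in\mathcal H$ matches $X_j$ with $Y_l$ whenever $H(X_j)$ and $H(Y_l)$ are both nonzero. If $N$ is sufficiently divisible and $\varphi\in\Hom(X^N,Y^N)$ is general, then $H(\varphi)$ has maximal rank for every $H\in\mathcal H$.
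\end{lemma}

\begin{proof}
Maximal rank is an open condition on the affine space $\Hom(X^N,Y^N)$, and $k$ is infinite. So it is enough to treat one functor $H$, and to exhibit one $\varphi$ for each sufficiently divisible $N$.

Put $x_j=\dim H(X_j)$, $y_l=\dim H(Y_l)$, $x=\sum x_j$ and $y=\sum y_l$. We may assume $xy\neq0$. The numbers $d_{jl}=x_jy_l/\max(x,y)$ satisfy
\[
\sum_l d_{jl}\le x_j,\qquad \sum_j d_{jl}\le y_l,\qquad \sum_{j,l}d_{jl}=\min(x,y).
\]
Whenever $d_{jl}\ne0$, a direct sum of copies of a morphism matching $X_j$ with $Y_l$ gives
\[
\varphi_{jl}\colon X_j^{Nd_{jl}/x_j}\to Y_l^{Nd_{jl}/y_l}
\]
such that $H(\varphi_{jl})$ is an isomorphism, of rank $Nd_{jl}$. By the two inequalities, these morphisms together use at most $N$ copies of each $X_j$ and of each $Y_l$. Let $\varphi$ be their direct sum, extended by zero. Then $H(\varphi)$ has rank $N\min(x,y)$.
\end{proof}

\subsection{Three sources of matchings}

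\begin{lemma}\label{lem:hom}
Let $h,g\in\mathbb Z^n$ with $h\ge g$, and let $t$ be an integer lying in none of the intervals $[g_j,h_j]$. Then there is a map $L_h^p\to L_g^q$, with $p,q\ge1$, whose twist by $t$ induces isomorphisms on all cohomology groups.
\end{lemma}

\begin{proof}
By the K\"unneth formula we may take an external tensor product of such maps, so assume $n=1$. If $h=g$, use the identity. If $t>h>g$, use the surjection in Proposition \ref{prop:line} for the triple $(t,h,g)$. If $h>g>t$, use the injection for the triple $(h,g,t)$. The kernel in the first case, and the cokernel in the second, is a sum of copies of $L_t$, and $L_t(t)$ has no cohomology.
\end{proof}

We regard a class in $\Ext^1(B,A)$ as a morphism $B\to A[1]$ in the bounded derived category. The hypercohomology functor $X\mapsto\mathbb H^{i-1}(X(t))$ sends it, up to sign, to the connecting map $H^{i-1}(B(t))\to H^i(A(t))$.

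\begin{lemma}\label{lem:ext}
Let $(f,g)$ be admissible and let $g_i<t<f_i$. Then $X\mapsto\mathbb H^{i-1}(X(t))$ matches $F_g$ with $F_f[1]$.
\end{lemma}

\begin{proof}
Let $1\le j<n$. We have $g_j\ge f_{j+1}$, and $t\notin[f_{j+1},g_j]$, because $g_j\le g_i<t$ for $j\ge i$, while $f_{j+1}\ge f_i>t$ for $j<i$. So Lemma \ref{lem:hom} gives a map
\[
\varphi_j\colon L_{g_j}^{p_j}\to L_{f_{j+1}}^{q_j}
\]
on $\bP^1$ that is an isomorphism on cohomology after twisting by $t$. Next, $f_1>t>g_n$. The middle term of the sequence in Proposition \ref{prop:line} for this triple has no cohomology after twisting by $t$. Hence its class
\[
\varphi_n\colon L_{g_n}^{p_n}\to L_{f_1}^{q_n}[1]
\]
is an isomorphism on hypercohomology after twisting by $t$. By the K\"unneth formula, the same holds for
\[
\varphi_1\boxtimes\cdots\boxtimes\varphi_n\colon L_g^p\to L_{(f_2,\dots,f_n,f_1)}^q[1],
\]
where $p=\prod p_j$ and $q=\prod q_j$. Now apply $\pi_*$, and use $F_{(f_2,\dots,f_n,f_1)}\cong F_f$.
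\end{proof}

The last lemma applies to every supernatural bundle, not only to the $F_z$. Its proof is the pairing of bundles with pure resolutions from \cite{ES09}.

\begin{lemma}\label{lem:twoterm}
Let $F$ be supernatural of type $z$, and let $s<s'$ be integers such that no $z_j$ lies in $[s,s']$. Then there is a map $\cO(s)^p\to\cO(s')^q$, with $p,q\ge1$, that induces isomorphisms $H^i(F(s))^p\to H^i(F(s'))^q$ for all $i$.
\end{lemma}

\begin{proof}
Take the complex of Theorem \ref{thm:ES}(1) with twists $\{s,s',z_1,\dots,z_n\}$. The terms with twists $s$ and $s'$ are adjacent. After tensoring with $F$, the complex is still exact, and all its other terms have no cohomology. The first page of the hypercohomology spectral sequence thus consists of two adjacent columns, and it converges to zero. So the differential between these columns is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maximal}}
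(1) Suppose that $f_{i+1}>g_i$. If $F$ is supernatural of type $z$ and $0\le p<n$, then
\[
H^j(F(z_{p+1}+p+1-j))=0\quad\text{for all } j>p,
\]
since $z_{p+1}+p+1-j\ge z_j$ for $p<j\le n$. By Serre duality, $A^\vee$ is supernatural, and its $j$-th root is $-n-1-f_{n+1-j}$. So Theorem \ref{thm:banks} applies to $B$ and $A^\vee$ with
\[
p=i-1,\quad x=g_i+i,\qquad q=n-1-i,\quad y=-1-i-f_{i+1}.
\]
Here $p+q=n-2$ and $x+y=g_i-f_{i+1}-1\le-2$. Taking $j=n-1$ and $w=-2$ gives $H^{n-1}(B\otimes A^\vee(-n-1))=0$, and this group is dual to $\Ext^1(B,A)$.

(2) We may assume that the $a_f$ and $b_g$ are integers. Put $A=\bigoplus F_f^{a_f}$ and $B=\bigoplus F_g^{b_g}$. Let $\mathcal H$ consist of the functors $X\mapsto\mathbb H^{i-1}(X(t))$ for the finitely many $(i,t)$ with $\beta_{i-1,t}\,\alpha_{i,t}\ne0$. If such a functor is nonzero on both $F_g$ and $F_f[1]$, then $g_i<t<f_i$, so it matches them by Lemma \ref{lem:ext}. By Lemma \ref{lem:maxrank}, for sufficiently divisible $N$, all connecting maps of a general extension of $B^N$ by $A^N$ have maximal rank. \qed

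\section{Interlacing Root Sequences}

In this section we prove Theorem \ref{thm:interlacing}. The implication $(1)\Rightarrow(2)$ is \eqref{eq:cancel} together with Theorem \ref{thm:ES}(2).

\subsection{Necessary conditions}
The following bound on root sequences is standard; compare \cite[Section 2]{AC26}.

\begin{lemma}\label{lem:support}
Let $f,g,h$ be root sequences, and suppose that $\sigma_h$ vanishes in every position where $\sigma_f+\sigma_g$ does. Then $\min(f_i,g_i)\le h_i\le\max(f_i,g_i)$ for all $i$.
\end{lemma}

\begin{proof}
Suppose $h_i>\max(f_i,g_i)$. Let $m\ge1$ be minimal such that $t=h_i-m$ is not an entry of $h$. Then $\sigma_h$ is nonzero in position $(i+m-1,t)$. For $z\in\{f,g\}$ we have $z_{i+m-1}\le z_i-m+1\le t$, so $\nu_z(t)<i+m-1$. Hence $\sigma_z$ vanishes in that position, a contradiction.

Suppose $h_i<\min(f_i,g_i)$. Let $m\ge1$ be minimal such that $t=h_i+m$ is not an entry of $h$. Then $\sigma_h$ is nonzero in position $(i-m,t)$. For $z\in\{f,g\}$ we have $z_{i-m+1}\ge z_i+m-1\ge t$, so either $P_z(t)=0$ or $\nu_z(t)>i-m$. Again $\sigma_z$ vanishes in that position.
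\end{proof}

Assume condition (2), and write $\gamma=\sum c_h\sigma_h$ with all $c_h>0$. Since $\gamma\le a\sigma_f+b\sigma_g$ entrywise, Lemma \ref{lem:support} gives $g\le h\le f$ for each $h$. The alternating sum of column $t$ of $\sigma_z$ is $P_z(t)$, and cancellation does not change these sums. Thus $\sum c_hP_h=aP_f+bP_g$, which proves $(2)\Rightarrow(3)$.

\subsection{Construction of the sequence}
Assume condition (3). We choose $E$ and $B$ first, and obtain $A$ as a kernel. After clearing denominators, $a$, $b$ and the $c_h$ are integers. On $Z$, put
\[
X=\bigoplus_hL_h^{c_h},\qquad Y=L_g^b .
\]

Fix $1\le i\le n$, and let $g\le h\le f$ be a root sequence. Since $(f,g)$ is interlacing,
\begin{equation}\label{eq:sides}
h_j\ge g_j\ge f_i\quad\text{for } j<i,\qquad g_j\le h_j\le f_i\quad\text{for } j\ge i .
\end{equation}
So $L_h(f_i)$ has no cohomology outside degree $i-1$, and $h^{i-1}(L_h(f_i))=(-1)^{i-1}P_h(f_i)$. This includes the case $h=g$. Evaluating $\sum c_hP_h=aP_f+bP_g$ at $f_i$, we get
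\begin{equation}\label{eq:equaldim}
h^{i-1}(X(f_i))=h^{i-1}(Y(f_i)).
\end{equation}
If $H^{i-1}(L_h(f_i))$ and $H^{i-1}(L_g(f_i))$ are both nonzero, then $f_i$ is an entry of neither $h$ nor $g$. By \eqref{eq:sides}, it then lies in none of the intervals $[g_j,h_j]$. So Lemma \ref{lem:hom} shows that the functor $U\mapsto H^{i-1}(U(f_i))$ matches $L_h$ with $L_g$.

Let $N\ge n$ be sufficiently divisible, and let $\varphi\colon X^N\to Y^N$ be general. By Lemma \ref{lem:maxrank} and \eqref{eq:equaldim}, the twist of $\varphi$ by each $f_i$ is an isomorphism on all cohomology groups.

We claim that $\varphi$ is also surjective. Comparing leading coefficients gives $\sum c_h=a+b$, so the rank of $X^N$ exceeds that of $Y^N$ by $Na$. The bundle $(X^N)^\vee\otimes Y^N$ is globally generated, since each $h\ge g$. Hence the maps that fail to be surjective at a given geometric point of $Z$ have codimension $Na+1>\dim Z$ in $\Hom(X^N,Y^N)$. A general map is therefore surjective at every point.

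Applying $\pi_*$ gives an exact sequence of vector bundles
\[
0\to A\to\bigoplus_hF_h^{Nc_h}\to F_g^{Nb}\to0
\]
in which $A(f_i)$ has no cohomology for $1\le i\le n$. By Theorem \ref{thm:ES}(2), $\gamma(A)$ is a positive combination of tables $\sigma_z$. Each of them vanishes in the columns $f_1,\dots,f_n$, so each has $z=f$. The Hilbert polynomial of $A$ is $NaP_f$, and thus $\gamma(A)=Na\sigma_f$. The other two terms have tables $N\gamma$ and $Nb\sigma_g$. This proves $(3)\Rightarrow(1)$, and with it Theorem \ref{thm:interlacing}. \qed

\section{Incomparable Root Sequences on \texorpdfstring{$\bP^2$}{the plane}}

In this section we prove Theorem \ref{thm:plane}. Dualizing a short exact sequence replaces $(f,g,a,b)$ by $(g^\vee,f^\vee,b,a)$, where $z^\vee=(-3-z_2,-3-z_1)$. By Serre duality, it moves the entry in position $(j,t)$ of a table to position $(2-j,-3-t)$. This exchanges the two kinds of nested pairs, and it preserves each condition of the theorem. For condition (2), note that it swaps both the last two rows and the outer columns of the determinant. So we assume from now on that
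\[
f_1>g_1>g_2>f_2 .
\]
Then $i=1$, and we write $r=r_1$. By \eqref{eq:range}, $r(g_1)=r(f_1)=0$.

\subsection{The determinantal inequalities}
On the interval $[g_1,f_1]$, the ratio
\[
\frac{u(t)}{v(t)}=\frac{t-g_1}{f_1-t}\cdot\frac{t-g_2}{t-f_2}
\]
increases strictly from $0$ to $\infty$. Hence, for $g_1<t<f_1$, the equations
\begin{equation}\label{eq:lambda}
u(t)=\lambda_tu(t-1)+\mu_tu(t+1),\qquad v(t)=\lambda_tv(t-1)+\mu_tv(t+1)
\end{equation}
have a unique solution $(\lambda_t,\mu_t)$, and $\lambda_t,\mu_t>0$. A column operation gives
\begin{equation}\label{eq:Delta}
\Delta_t(r)=\bigl(u(t+1)v(t-1)-u(t-1)v(t+1)\bigr)\bigl(r(t)-\lambda_tr(t-1)-\mu_tr(t+1)\bigr),
\end{equation}
where the first factor is positive.

\begin{lemma}\label{lem:basis}
Every function $r\colon\{g_1,\dots,f_1\}\to\mathbb Q$ that vanishes at both endpoints is uniquely of the form $\sum_{g_1<s<f_1}c_s\rho_s$. The coefficient $c_s$ is a positive multiple of $\Delta_s(r)$.
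\end{lemma}

\begin{proof}
Since $u/v$ is increasing, $\rho_s(t)$ equals $u(t)/u(s)$ for $t\le s$ and $v(t)/v(s)$ for $t\ge s$. In particular $\rho_s$ vanishes at both endpoints, and $\Delta_t(\rho_s)=0$ for $t\ne s$. By \eqref{eq:lambda},
\[
\rho_s(s)-\lambda_s\rho_s(s-1)-\mu_s\rho_s(s+1)=\mu_s\left(\frac{u(s+1)}{u(s)}-\frac{v(s+1)}{v(s)}\right)>0,
\]
so $\Delta_s(\rho_s)>0$. Thus the $f_1-g_1-1$ functions $\rho_s$ are linearly independent and form a basis, and $c_s=\Delta_s(r)/\Delta_s(\rho_s)$.
\end{proof}

\subsection{Construction of a three-term complex}
The bundles $A$ and $B$ have no common root. The substitute is a general map between sums of copies of $\cO(g_2)$ and of $\cO(g_1)$. For the right ratio of ranks, it induces isomorphisms on cohomology after tensoring with either bundle. We then rewrite it in the twists $t-1$, $t$, $t+1$.

\begin{proposition}\label{prop:complex}
Let $A$ and $B$ be supernatural bundles of types $f$ and $g$, and let $g_1<t<f_1$. There is a complex
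\[
T\colon\quad\cO(t-1)^{m_0}\to\cO(t)^{m_1}\to\cO(t+1)^{m_2},\qquad m_0,m_1,m_2>0,
\]
for which both of the induced sequences
\begin{gather*}
0\to H^0(B(t-1))^{m_0}\to H^0(B(t))^{m_1}\to H^0(B(t+1))^{m_2}\to0,\\
0\to H^1(A(t-1))^{m_0}\to H^1(A(t))^{m_1}\to H^1(A(t+1))^{m_2}\to0
\end{gather*}
are exact.
\end{proposition}

\begin{proof}
\emph{Step 1: linear resolutions.} Let $L$ be a direct sum of line bundles $\cO(s)$ with $s\le t-1$. For $j=0,1,2$, put
\[
H_j(L)=\Hom\bigl(L,\Omega^j(t-1+j)\bigr)^* .
\]
This is a covariant functor of $L$. Let $S$ be the coordinate ring of $\bP^2$, and let $M=\bigoplus_{d\ge t-1}H^0(L^\vee(d))$. The module $M$ is a direct sum of shifted powers of the irrelevant ideal, all generated in degree $t-1$. So it has a linear minimal free resolution of length at most $2$. Computing with the Koszul complex, we find natural isomorphisms
\[
\Tor_j^S(M,k)\cong\ker\Bigl({\textstyle\bigwedge^j}S_1\otimes M_{t-1}\to{\textstyle\bigwedge^{j-1}}S_1\otimes M_t\Bigr)\cong H_j(L)^* .
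\]
Sheafifying and dualizing the resolution gives an exact sequence
\[
0\to L\to K^0(L)\to K^1(L)\to K^2(L)\to0,\qquad K^j(L)=H_j(L)\otimes\cO(t-1+j).
\]
A map $\psi\colon L\to L'$ between two such bundles induces a map of the modules, which lifts to their linear resolutions. The lift consists of constant matrices, namely the induced maps on $\Tor$. Thus $\psi$ extends to a map of complexes $K(L)\to K(L')$ with components $H_j(\psi)\otimes1$.

Writing $w_j(s)=\dim H_j(\cO(s))$, we have
\begin{gather*}
w_0(s)=\tfrac12(t-s)(t+1-s),\qquad w_1(s)=(t-1-s)(t+1-s),\\
w_2(s)=\tfrac12(t-1-s)(t-s).
\end{gather*}

\emph{Step 2: a general map.} Note that $g_2<g_1\le t-1$. We apply Lemma \ref{lem:maxrank} to sums of copies of $\cO(g_2)$ and of $\cO(g_1)$, with the four functors $H^1(A\otimes-)$, $H_0$, $H_1$, $H_2$.

No root of $A$ lies in $[g_2,g_1]$, so $H^1(A\otimes-)$ matches $\cO(g_2)$ with $\cO(g_1)$ by Lemma \ref{lem:twoterm}. Suppose next that $H_j(\cO(g_1))\neq0$, and put $s=t-1+j-g_1$ and $s'=t-1+j-g_2$. The bundle $\Omega^j$ is supernatural by Bott's formula, which holds in every characteristic. Since $H^0(\Omega^j(s))\ne0$, its roots are smaller than $s$. Lemma \ref{lem:twoterm} gives a matrix of forms of degree $g_1-g_2$ that induces an isomorphism from a sum of copies of $H^0(\Omega^j(s))$ to a sum of copies of $H^0(\Omega^j(s'))$. Its transpose shows that $H_j$ matches $\cO(g_2)$ with $\cO(g_1)$.

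Hence, for sufficiently divisible $N$, there is a map
\[
\psi\colon L=\cO(g_2)^{Nv(g_1)}\longrightarrow L'=\cO(g_1)^{Nv(g_2)}
\]
that has maximal rank under all four functors.

\emph{Step 3: comparing dimensions.} The bundles $A\otimes L$ and $A\otimes L'$ have cohomology only in degree $1$. The two groups have the same dimension, because $\gamma(A)$ is a multiple of $\sigma_f$. So $A\otimes\psi$ is an isomorphism on all cohomology groups. The same is true of $B\otimes\psi$, because $B(g_1)$ and $B(g_2)$ have no cohomology.

Put $\theta=(f_1-g_1)/(f_1-g_2)$, so that $0<\theta<1$. The ratio $w_j(g_1)/w_j(g_2)$ is a product of two factors $(t'-g_1)/(t'-g_2)$ with $g_1\le t'\le f_1$, and each such factor lies in $[0,\theta]$. Therefore
\[
\frac{w_j(g_1)}{w_j(g_2)}\le\theta^2<\theta\cdot\frac{g_1-f_2}{g_2-f_2}=\frac{v(g_1)}{v(g_2)} .
\]
It follows that $m_j=\dim H_j(L)-\dim H_j(L')$ is positive, and that $H_j(\psi)$ is surjective.

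\emph{Step 4: the complex.} Let $T$ be the kernel of the termwise surjective map $K(L)\to K(L')$. Its terms are $\cO(t-1+j)^{m_j}$. Let $F$ be $A$ or $B$. The map $F\otimes K(L)\to F\otimes K(L')$ is an isomorphism on hypercohomology, by Steps 1 and 3. So $F\otimes T$ has no hypercohomology. For $g_1\le t'\le f_1$, the bundle $B(t')$ has no cohomology outside degree $0$, and $A(t')$ has none outside degree $1$. Thus the spectral sequence of $F\otimes T$ has a single row, and that row is exact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}
$(1)\Rightarrow(2)$. Let $0\to A\to E\to B\to0$ have tables $Na\sigma_f$, $N\gamma$, $Nb\sigma_g$. We know from \eqref{eq:cancel} that $\gamma$ is a cancellation. Let $R_d$ be the image of the connecting map $H^0(B(d))\to H^1(A(d))$, so that $\dim R_d=Nr(d)$.

Fix $g_1<t<f_1$. The connecting maps commute with multiplication by forms, so they define a morphism from the first short exact sequence of Proposition \ref{prop:complex} to the second. Its image is a complex
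\[
R_{t-1}^{m_0}\to R_t^{m_1}\to R_{t+1}^{m_2}.
\]
The left map is injective, since this is a subcomplex of the second sequence. The right map is surjective, since it is a quotient of the first. Hence
\[
m_1r(t)\ge m_0r(t-1)+m_2r(t+1).
\]
By exactness of the two sequences, the same relation holds with equality for $u$ and for $v$. So $\lambda_t=m_0/m_1$ and $\mu_t=m_2/m_1$, and \eqref{eq:Delta} gives $\Delta_t(r)\ge0$.

$(2)\Rightarrow(3)$. By Lemma \ref{lem:basis}, $r=\sum c_s\rho_s$ with $c_s\ge0$. Define $a'$ and $b'$ by the last two equations in (3). Then $\gamma=a'\sigma_f+b'\sigma_g+\sum c_s\tau_s$, and it remains to see that $a',b'\ge0$. This is clear if $f_1=g_1+1$. Otherwise, the bounds in \eqref{eq:cancel} give
\[
\sum_s\frac{c_s}{u(s)}=\frac{r(g_1+1)}{u(g_1+1)}\le b,\qquad
\sum_s\frac{c_s}{v(s)}=\frac{r(f_1-1)}{v(f_1-1)}\le a .
\]

$(3)\Rightarrow(1)$. The pair $(f,g)$ is admissible, so Theorem \ref{thm:maximal}(2) shows that $\tau_s$ lies in $\cP(\sigma_f/v(s),\sigma_g/u(s))$. Also $a'\sigma_f+b'\sigma_g\in\cP(a'\sigma_f,b'\sigma_g)$. Now apply \eqref{eq:additive}. \qed

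\subsection{Decomposition of the tables \texorpdfstring{$\tau_s$}{tau}}
We finish by expressing the generators in Theorem \ref{thm:plane}(3) through supernatural tables. The formula for $g_1>f_1>f_2>g_2$ follows by duality.

\begin{proposition}\label{prop:tau}
If $f_1>s>g_1>g_2>f_2$, then
\[
\tau_s=\frac{g_1-g_2+1}{(s-g_2+1)\,u(s)}\,\sigma_{(s,g_2)}
+\sum_{f_2<y<g_2}\frac{2\,\sigma_{(s,y)}}{(s-y)^3-(s-y)}
+\frac{f_1-f_2-1}{(s-f_2-1)\,v(s)}\,\sigma_{(s,f_2)} .
\]
\end{proposition}

\begin{proof}
A multiple of $\tau_s$ is the table of a vector bundle, so $\tau_s\in\cC$. Its column $s$ vanishes, because $\rho_s(s)=1$. By Lemma \ref{lem:support}, we can therefore write $\tau_s=\sum_{y=f_2}^{g_2}d_y\,\sigma_{(s,y)}$.

Only $y=g_2$ contributes to position $(2,g_2-1)$, where $\tau_s$ has the entry $(g_1-g_2+1)/u(s)$. Only $y=f_2$ contributes to position $(1,f_2+1)$, where the entry is $(f_1-f_2-1)/v(s)$. This gives the two outer coefficients. For $f_2\le t\le g_2$, the entry in position $(2,t)$ is $P_g(t)/P_g(s)$, so
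\[
\sum_yd_y\max(y-t,0)=\frac{P_g(t)}{P_g(s)\,(s-t)}=\frac1{s-t}+\ell(t),
\]
where $\ell$ is a polynomial of degree one. Taking second differences at $t=y$, for $f_2<y<g_2$, we obtain
\[
d_y=\frac1{s-y-1}-\frac2{s-y}+\frac1{s-y+1}=\frac{2}{(s-y)^3-(s-y)} .\qedhere
\]
\end{proof}

\end{document}
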